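# Online Market Equilibrium with Logarithmic Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indivisible items arrive one at a time and must be allocated irrevocably to $n$ agents. Gao, Kroer and Peysakhovich introduced the PACE rule for this problem. The best known bound on its envy and core violation after $T$ i.i.d. items is $\tilde O(\sqrt T)$. We prove that the error of the prior-free form of PACE is $O(\log T)$. The bound holds simultaneously for envy, proportionality, Pareto optimality and the core, with no smoothness, nondegeneracy or finite-support assumption. It is optimal among algorithms that are fair at all times, even those that see the future. We also prove a deterministic version. It gives polylogarithmic error for arbitrary items in random order, tolerates adversarial corruptions at nearly linear cost, and extends to public decisions.

## 1. Introduction

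With divisible items known in advance, a market equilibrium from equal budgets is envy-free, Pareto optimal and in the core. We ask how much of this is lost when indivisible items must be allocated online. Each item is worth at most 1, and errors are measured in total value.

**Previous results.**

- Gao, Kroer and Peysakhovich [1] proved that PACE has envy $O(\sqrt T\log T)$ on i.i.d. items. Their mean-square bound on utilities carries a factor $\Omega(n^4)$, and they asked whether the dependence on $n$ in their analysis can be improved.
- Yang, Liao, Gao and Kroer [3], building on [2], removed PACE's projection step and its need for prior knowledge. They bound the error in envy, proportionality, Nash welfare and the core by $\tilde O(\sqrt T)$. For inputs that are stationary over blocks of length $d$, their bound is $\tilde O(d\sqrt T)$.
- For *welfare alone*, Yang, Kumar and Kroer [4] proved polylogarithmic total regret for a greedy rule. Earlier, [5, 6] treated smooth objectives. A welfare bound does not give a comparable envy bound. For two identical agents, bundles worth $T/2\pm\sqrt T$ lose only $O(1)$ Nash welfare.
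- For *envy alone*, discrepancy algorithms achieve $O(\sqrt{\log T})$ against an oblivious adversary [8, 9, 10], but can end $\Omega(T)$ from the Pareto frontier. If values are i.i.d. across both items and agents, [10] achieves constant envy at a known horizon by assigning the last $\tilde\Theta(\sqrt T)$ items without regard to their values.
- Benadè, Kazachkov, Procaccia, Psomas and Zeng [7] obtain exact Pareto optimality and, with high probability, envy-freeness up to one item. Their distribution must be known, finitely supported and fixed as $T\to\infty$. They also show that against an oblivious adversary, sublinear envy rules out every nontrivial efficiency guarantee.

To our knowledge, no algorithm was known to make both envy and Pareto inefficiency $o(\sqrt T)$ uniformly over distributions, even for two agents with equal mean values.

**Approach.** The analyses in [1, 2, 3] derive fairness from convergence of utilities. This cannot beat $\sqrt T$, because utilities do fluctuate that much. We instead bound the duality gap of the *realized* market at the *final* multipliers. This gap controls each fairness notion linearly, and we show that it is of second order in the fluctuations.

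## 2. Results

Agent $i$ has budget $B_i>0$, with $\sum_iB_i=1$. Item $t$ has value vector $v_t\in[0,1]^n$, and valuations are additive. Throughout, $C,c>0$ are absolute constants that may change from line to line, and
$$L=\log(eT/B_{\min}),\qquad B_{\min}=\min_i B_i.$$

**PACE.** Let $W_i^t$ be 1 plus agent $i$'s utility from the first $t-1$ items. Give item $t$ to an agent maximizing $B_iv_{t,i}/W_i^t$, breaking ties by any fixed rule.

This is the projection-free form of PACE with seed utility 1 [3]. It takes $O(n)$ time per item and knows neither $T$ nor the distribution.

### 2.1 The equilibrium gap

For an allocation $(A_1,\dots,A_n)$ of the first $T$ items, let $U_i=v_i(A_i)$ and
$$\Gamma_T=\max_Y\sum_iB_i\,\frac{v_i(Y_i)-U_i}{1+U_i}\ \ge 0,$$
where $Y$ ranges over fractional allocations of the same items. This measures the violation of proportional fairness [14]. The next proposition is a quantitative form of the classical welfare arguments (cf. [13]).

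**Proposition 1.** Every allocation with gap $\Gamma$ has the following properties.

1. *Equilibrium.* There are item prices $p$ such that every bundle costing at most $B_i$ is worth at most $U_i+1$ to agent $i$, and $\sum_i(p(A_i)-B_i)_+\le\Gamma$.
2. *Envy.* $(B_i/B_j)\,v_i(A_j)\le(1+\Gamma/B_j)(1+U_i)$ for all $i,j$.
3. *Core.* If a coalition $S$ divides a fraction $\sum_{i\in S}B_i$ of every item into bundles $(Y_i)_{i\in S}$, then some $i\in S$ has $v_i(Y_i)\le(1+\Gamma)(1+U_i)$.
4. *Nash welfare.* $\prod_i(1+v_i(Y_i))^{B_i}\le(1+\Gamma)\prod_i(1+U_i)^{B_i}$ for every fractional allocation $Y$.

*Proof.* Let $b_i=B_i/(1+U_i)$ and $p_t=\max_ib_iv_{t,i}$. Then $b_iv_i(Y)\le p(Y)$ for every bundle $Y$. The numbers $p(A_j)-b_jU_j$ are nonnegative and sum to $\Gamma$, and $b_jU_j\le B_j$. This proves 1.

Part 2 follows from $b_iv_i(A_j)\le p(A_j)\le B_j+\Gamma$. The total price is at most $1+\Gamma$, so $\sum_{i\in S}b_iv_i(Y_i)\le(1+\Gamma)\sum_{i\in S}B_i$, which gives 3. Part 4 is the weighted AM–GM inequality. ∎

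For equal budgets we use three additive measures:

- The *envy* is $\max_{i,j}[v_i(A_j)-U_i]$.
- The *core violation* is the maximum of $\min_{i\in S}[v_i(Y_i)-U_i]$ over $S$ and $Y$ as in part 3. Singleton coalitions measure the violation of proportionality.
- The *Pareto gap* is the same maximum with $S=[n]$. It is the largest amount by which everyone could be made better off at once.

### 2.2 Independent items

Let the $v_t$ be i.i.d. copies of $v$, with $\mathbb Ev_i>0$ for all $i$. Consider measurable rules $x$ that map a value vector to a fractional assignment. Their utility vectors $(\mathbb E[v_ix_i(v)])_i$ form a convex set, which is compact by weak-* compactness.

Let $u$ maximize $\sum_iB_i\log u_i$ over this set, and let $x^*$ attain it. These are the equilibrium utilities of the underlying Fisher market. Put
$$\rho=\max_i\frac{1+nB_i}{u_i}.$$

**Theorem 2.** For every such distribution, PACE satisfies the following.

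(a) If $T\ge C\rho L$, then $\ \mathbb E\,\Gamma_T\le C\rho L/T$.

(b) For all $t\ge1$ and $0<\varepsilon<1$,
$$\Pr\Big[\max_i\Big|\frac{W_i^{t+1}}{tu_i}-1\Big|>\varepsilon\Big]\le\frac{3t}{B_{\min}}\,e^{-\varepsilon^2t/(4\rho)}.$$

We will see that $u_i\ge B_i\,\mathbb Ev_i$. So with equal budgets and mean values bounded away from zero, $\rho=O(n)$. Then $\tilde O(n/\varepsilon)$ items give expected gap $\varepsilon$, and $\tilde O(n/\varepsilon^2)$ items bring every agent within a factor $1\pm\varepsilon$ of her equilibrium utility. For this form of PACE, that answers the question in [1] about the dependence on $n$.

**Corollary 3.** Let budgets be equal and $\kappa=\max_iu_i/\min_iu_i$. For all $T\ge2$,
$$\mathbb E[\text{envy}]\le Cn\kappa\log T,\qquad \mathbb E[\text{core violation}]\le C\kappa\log T.$$
If the agents have equal mean values, as in the normalization of [1], then $\kappa\le n$. If the distribution is symmetric in the agents, then $\kappa=1$.

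In these two cases the bounds do not depend on the distribution, so the distribution may depend on $T$.

### 2.3 A deterministic theorem

Here we allow public decisions. Round $t$ offers a finite nonempty set $K_t\subset[0,1]^n$ of utility vectors. PACE picks $g_t\in K_t$ maximizing $\sum_iB_ig_{t,i}/W_i^t$, where $W_i^t=1+\sum_{s<t}g_{s,i}$. Item allocation is the case $K_t=\{v_{t,i}\mathbf e_i:i\in[n]\}$.

Let $h_t(\beta)=\max_{g\in K_t}\langle\beta,g\rangle$. The gap is
$$\Gamma_T=\sum_{t\le T}\big[h_t(b)-\langle b,g_t\rangle\big],\qquad b_i=B_i/W_i^{T+1},$$
which agrees with the earlier definition. Every alternative total utility vector $Y$ has $\langle b,Y\rangle\le1+\Gamma_T$. So parts 3 and 4 of Proposition 1 still hold, where a coalition's utilities are scaled by its budget share as in [13].

**Definition.** Let $\Lambda\ge1$ and $\mu>0$. The input is *$(\Lambda,\mu)$-regular* if there is a support function $h$ of a compact subset of $[0,1]^n$ such that:

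- $h(\mathbf e_i)\ge\mu$ for all $i$;
- for every interval $I\subseteq[T]$, the function $N_I=\sum_{t\in I}(h_t-h)$ is $\Lambda\sqrt{|I|}$-Lipschitz on $\mathbb R^n_+$ in the $\ell_1$ norm.

This allows fluctuations of central-limit size in every time window. Prefixes of a regular input are regular.

**Theorem 4.** On every $(\Lambda,\mu)$-regular input, PACE satisfies
$$\min\{\Gamma_T,1\}\le\Big(\frac{2}{\mu B_{\min}}\Big)^{C}\,\frac{\Lambda^2L^4}{T}.$$

**Corollary 5.** Let budgets be equal. Take any $T\ge2$ items for which each agent's average value is at least $\mu$. At all times $t\le T$ simultaneously, PACE has envy and core violation at most $(2n/\mu)^C\Lambda^2\log^4T$, with $\Lambda$ as follows.

1. If the items arrive in uniformly random order, $\Lambda^2=Cn\log(nT/\delta)$ with probability at least $1-\delta$.
2. If an adversary sees this order, replaces $d$ items, and then moves each item by at most $d$ positions, $\Lambda^2=C(n\log(nT/\delta)+d)$ with the same probability.
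3. If the input consists of blocks of the same $d$ items, each block in an adversarial order, $\Lambda^2=2d$.

### 2.4 Optimality

The next theorem holds even for randomized algorithms that split items and see the whole sequence in advance. It uses only that allocations are irrevocable.

**Theorem 6.** Let budgets be equal.

(a) For $n=2$ and every $T\ge2$, there is a symmetric two-point distribution with the following property. If an algorithm has expected envy at most $\eta$ at every time $t\le T$, where $\eta\ge1$, then its expected Pareto gap at time $T$ is at least $c\log(\sqrt T/\eta)-C$.

(b) For every even $n$, every $\rho\ge2n$ and every $T\ge C\rho$, there is a distribution with parameter $\rho$ on which every algorithm has
$$\mathbb E\,\Gamma_t\ge c\rho\log(T/\rho)/t\quad\text{for some }t\in[\sqrt{\rho T}/2,\,T].$$

By (a), keeping envy below $T^{0.49}$ at all times already forces a logarithmic Pareto gap. By (b), for equal budgets and $T\ge\rho^2$, Theorem 2(a) is optimal up to an absolute constant as a guarantee for all times.

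We do not claim optimality for the factor $n\kappa$ in the envy bound or for the power of $L$ in Theorem 4. The prices in Proposition 1 are computed in hindsight, and differ from the prices posted during the run in [1].

## 3. A pathwise inequality

This section applies to every sequence $K_1,K_2,\dots$. Following the dual-averaging view of PACE [1, 11], define
$$\beta_i^t=\frac{tB_i}{W_i^t},\qquad f_t(\beta)=h_t(\beta)-\sum_iB_i\log\beta_i .$$
Since $1\le W_i^t\le t$, we have $B_i\le\beta_i^t\le tB_i$. PACE chooses $g_t$ so that $\langle\beta^t,g_t\rangle=h_t(\beta^t)$.

Let $\psi(x)=x-1-\log x\ge0$, and set
$$D_t(\beta)=t\sum_iB_i\,\psi(\beta_i/\beta_i^t),\qquad r_t=\frac1t+\frac t2\sum_iB_i\Big(\frac{g_{t,i}}{W_i^t}\Big)^2 .$$
Then $D_t(\beta^t)=0$. Also $D_1(\beta)\le\|\beta\|_1$ whenever $\beta\ge B$.

**Lemma 7.** For all $k\le m$ and all $\beta>0$,
$$D_{m+1}(\beta)+\sum_{t=k}^m\big[h_t(\beta)-\langle\beta,g_t\rangle\big]\le D_k(\beta)+\sum_{t=k}^m\big[f_t(\beta)-f_t(\beta^t)+r_t\big].\tag{1}$$
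Every term on the left is nonnegative. Moreover,
$$\sum_{t\le m}r_t\le2m,\qquad r_t\le\frac1t+\frac{h_t(\beta^t)}{2\min_iW_i^t}.\tag{2}$$

*Proof.* We have $D_t(\beta)=\langle\beta,W^t\rangle-t-t\sum_iB_i\log(\beta_i/\beta_i^t)$. Hence $D_{t+1}(\beta)-D_t(\beta)$ equals
$$\langle\beta,g_t\rangle-\sum_iB_i\log\frac{\beta_i}{\beta_i^t}+\Big[(t+1)\log\Big(1+\frac1t\Big)-1\Big]-(t+1)\sum_iB_i\log\Big(1+\frac{g_{t,i}}{W_i^t}\Big).$$
The bracket is at most $1/t$. In the last term, replace $t+1$ by $t$ and use $\log(1+x)\ge x-x^2/2$. This gives
$$D_{t+1}(\beta)-D_t(\beta)\le\langle\beta,g_t\rangle-h_t(\beta)+f_t(\beta)-f_t(\beta^t)+r_t .$$
Summing over $t$ proves (1).

For $0\le g\le1\le W$ we have $\frac12(g/W)^2\le\frac1W-\frac1{W+g}$. With $a_t=\sum_iB_i/W_i^t\le1$, this gives
$$\sum_{t\le m}r_t\le m+\sum_{t\le m}t(a_t-a_{t+1})\le m+\sum_{t\le m}a_t\le2m.$$
The second bound in (2) follows from $g_{t,i}^2\le g_{t,i}$. ∎

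Fix a reference vector $\beta^*\ge B$ and put
$$J_m=\sum_{t\le m}\big[f_t(\beta^*)-f_t(\beta^t)+r_t\big].$$
Taking $\beta=\beta^*$ in (1) gives
$$J_m\ge-\|\beta^*\|_1.\tag{3}$$
Since (1) holds pathwise, we may also take $\beta=\beta^{T+1}$. This gives
$$(T+1)\Gamma_T\le\|\beta^{T+1}\|_1+\sum_{t\le T}\big[f_t(\beta^{T+1})-f_t(\beta^*)\big]+J_T.\tag{4}$$

The middle term of (4) involves the last iterate. We control it with the suffix-averaging argument of Shamir and Zhang [12].

**Lemma 8.** Let $\varepsilon\ge0$. Suppose that for every $k\le N$, the average of $a_k,\dots,a_N$ is at most $a_k+\varepsilon$. Then $a_N\le\frac1N\sum_ta_t+\varepsilon(1+\log N)$.

*Proof.* Let $S_j$ be the average of the last $j$ terms. Then $jS_j=(j+1)S_{j+1}-a_{N-j}\le jS_{j+1}+\varepsilon$. Divide by $j$ and sum over $j<N$. ∎

## 4. Independent items: proof of Theorem 2

Run PACE on an infinite i.i.d. sequence. Let $h=\mathbb Eh_t$, $f=\mathbb Ef_t$ and $\beta_i^*=B_i/u_i$.

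First-order optimality of $u$ says that $h(\beta^*)=\langle\beta^*,u\rangle=1$. Hence $x^*(v)$ is almost surely supported on $\arg\max_j\beta_j^*v_j$. It also follows that $\beta_i^*\mathbb Ev_i\le1$, that is, $u_i\ge B_i\mathbb Ev_i$. By the definition of $\rho$,
$$1/u_i\le\rho,\qquad\|\beta^*\|_1\le\rho,\qquad n\|\beta^*\|_\infty\le\rho .$$

### 4.1 Proof of part (b)

Fix a round with item $v\ne0$, and let $z_i=W_i^t/u_i$. Let $k$ be the agent chosen by PACE, and let $j$ maximize $\beta_j^*v_j$. Then
$$\beta_k^*v_k/z_k\ge\beta_j^*v_j/z_j,\qquad\beta_k^*v_k\le\beta_j^*v_j,\qquad\text{and hence}\quad z_k\le z_j.\tag{5}$$
The round increases $z_k$ by $v_k/u_k\le\rho$. The bounds on increments below hold trivially when $v=0$.

*Lower tail.* Let $\lambda=\varepsilon/\rho$ and $\Phi=\sum_iB_ie^{-\lambda z_i}/z_i$. Initially $\Phi\le1$. By $1-e^{-x}\ge x(1-x/2)$ and (5), the round decreases $\Phi$ by at least
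$$\lambda(1-\varepsilon/2)\,e^{-\lambda z_k}\beta_k^*v_k/z_k\ \ge\ \lambda(1-\varepsilon/2)\,e^{-\lambda z_j}\beta_j^*v_j/z_j .$$
Average over $j$ with weights $x_j^*(v)$, and use $\mathbb E[\beta_j^*v_jx_j^*(v)]=B_j$. The conditional expected decrease is then at least $\lambda(1-\varepsilon/2)\Phi$. So after $t$ rounds, $\mathbb E\Phi\le e^{-\lambda(1-\varepsilon/2)t}$.

If some $z_i\le(1-\varepsilon)t$, then $\Phi\ge B_{\min}e^{-\lambda(1-\varepsilon)t}/t$. By Markov's inequality, this has probability at most $(t/B_{\min})e^{-\varepsilon^2t/(2\rho)}$.

*Upper tail.* Now let $\lambda=\varepsilon/(2\rho)$ and $\Phi=\sum_iB_ie^{\lambda z_i}$. Initially $\Phi\le2$. By $e^x-1\le x(1+x)$ on $[0,1]$ and (5), the round increases $\Phi$ by at most
$$\lambda(1+\varepsilon/2)\,e^{\lambda z_k}\beta_k^*v_k\ \le\ \lambda(1+\varepsilon/2)\,e^{\lambda z_j}\beta_j^*v_j .$$
Averaging as before, $\mathbb E\Phi\le2e^{\lambda(1+\varepsilon/2)t}$ after $t$ rounds. So the probability that some $z_i\ge(1+\varepsilon)t$ is at most $(2/B_{\min})e^{-\varepsilon^2t/(4\rho)}$. Adding the two tails proves (b). ∎

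### 4.2 From the expected market to the realized market

Ordinary uniform convergence would cost $\sqrt T$ in (4). We avoid this by allowing a factor 2.

**Lemma 9.** The vector $\beta^*$ minimizes $f$. There is a random variable $Z\ge0$ with $\mathbb EZ\le C\rho L$ such that, simultaneously for all $0<\beta\le2\beta^*$,
$$\sum_{t\le T}\big[f_t(\beta)-f_t(\beta^*)\big]\le2T\big[f(\beta)-f(\beta^*)\big]+Z .$$

*Proof.* Let $g_{t,i}^*=v_{t,i}x_i^*(v_t)$, so that $\mathbb Eg_t^*=u$. Define
$$R_t(\beta)=h_t(\beta)-\langle\beta,g_t^*\rangle\ge0,\qquad R=\mathbb ER_t,\qquad\Psi(\beta)=\sum_iB_i\psi(\beta_i/\beta_i^*)\ge0.$$
Since $R_t(\beta^*)=0$,
$$f_t(\beta)-f_t(\beta^*)=R_t(\beta)+\Psi(\beta)+\langle\beta-\beta^*,g_t^*-u\rangle .$$
In particular, $f(\beta)-f(\beta^*)=R(\beta)+\Psi(\beta)\ge0$.

*The linear term.* Let $\xi=\sum_{t\le T}(g_t^*-u)$. Use $\psi(x)\ge(x-1)^2/8$ on $(0,2]$ and $ab\le Ta^2/8+2b^2/T$ to get
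$$\langle\beta-\beta^*,\xi\rangle\le T\Psi(\beta)+Z_1,\qquad Z_1=\frac2T\sum_iB_i\xi_i^2/u_i^2 .$$
Since $\mathbb E\xi_i^2\le Tu_i$, we have $\mathbb EZ_1\le2\rho$.

*The terms $R_t$.* Let $M=2\|\beta^*\|_\infty\le2\rho/n$. On the box $0\le\beta\le2\beta^*$ we have $0\le R_t\le M$. Let $V(\beta)=\sum_{t\le T}R_t(\beta)-2TR(\beta)$. Since $e^x\le1+2x$ on $[0,1]$, independence gives $\mathbb Ee^{V(\beta)/M}\le1$ for each $\beta$ in the box.

Take the uniform grid of $(T+1)^n$ points in the box. By Jensen's inequality, the expected maximum of $V$ on the grid is at most $Mn\log(T+1)$. The grid spacing is at most $M/T$. Each $R_t$ is 2-Lipschitz in $\ell_\infty$, so $V$ is $6T$-Lipschitz.

Let $Z_2$ be the maximum of $V$ on the box. Then $Z_2\ge V(0)=0$ and $\mathbb EZ_2\le Mn\log(T+1)+6M\le C\rho L$. Take $Z=Z_1+Z_2$. ∎

### 4.3 Proof of part (a)

Let $G_t$ be the event that $tu_i/2\le W_i^t\le2tu_i$ for all $i$. It depends only on the first $t-1$ items. By part (b) with $\varepsilon=1/4$, there is an integer $t_0\le C\rho L$ such that
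$$\Pr[G_t^c]\le T^{-3}\qquad(t_0\le t\le T+1).$$
Choose the constant in the hypothesis of (a) so that $T\ge2t_0$.

On $G_t$ we have $\beta^t\le2\beta^*$, hence $h(\beta^t)\le2$, and also $\min_iW_i^t\ge t/(2\rho)$. Off $G_t$, use $r_t\le2t$. Then (2) gives
$$\mathbb Er_t\le C\rho/t\quad(t_0\le t\le T+1),\qquad\sum_{t\le T+1}\mathbb Er_t\le C\rho L .$$

Let $F_t=f(\beta^t)-f(\beta^*)\ge0$. Item $t$ is independent of $\beta^k$ for every $k\le t$. So $\mathbb EJ_m=\sum_{t\le m}\mathbb E(r_t-F_t)$. Together with (3), this gives
$$\mathbb EJ_T\le C\rho L,\qquad\sum_{t\le T+1}\mathbb EF_t\le C\rho L .$$

For $(T+1)/2<k\le T+1$, take expectations in (1) with $\beta=\beta^k$ and $m=T+1$:
$$\sum_{t=k}^{T+1}(\mathbb EF_t-\mathbb EF_k)\le(T+2-k)\,C\rho/T .$$
Lemma 8, applied to this range of indices, gives $\mathbb EF_{T+1}\le C\rho L/T$.

On $G_{T+1}$, Lemma 9 bounds the first two terms on the right of (4) by $2\rho+2TF_{T+1}+Z$. Off $G_{T+1}$, they are at most $(T+1)+T(T+1+\log\rho)\le CT^2$. Taking expectations in (4) gives $(T+1)\mathbb E\Gamma_T\le C\rho L$. ∎

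### 4.4 Proof of Corollary 3

Let $u_{\max}=\max_iu_i$, so that $\rho u_{\max}=2\kappa$. Let $H=\sum_{t\le T}\max_iv_{t,i}\le T$. The envy is always at most $H$, and the core violation is at most $H/n$. This settles the case $T<n$. So assume $T\ge n$, which gives $L\le C\log T$.

From $h(\beta^*)=1$ we get $\mathbb EH\le Tnu_{\max}$. This settles the case $T<C\rho L$.

In the remaining case, on $G_{T+1}$, Proposition 1 bounds the envy by $1+2n(T+1)u_{\max}\Gamma_T$ and the core violation by $1+2(T+1)u_{\max}\Gamma_T$. Off $G_{T+1}$ both are at most $T$. Theorem 2(a) now gives the stated bounds.

The claims about $\kappa$ follow from $\mathbb Ev_i/n\le u_i\le\mathbb Ev_i$ and the uniqueness of $u$. ∎

## 5. Regular inputs: proof of Theorem 4

Without independence, the noise in (1) no longer averages to zero. We use a self-bounding argument instead: slowly moving multipliers accumulate little noise, and little noise forces the multipliers to move slowly. Window conditions of a related kind were used for smooth optimization in [15].

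In this section $\|\cdot\|$ is the $\ell_1$ norm, and $a\lesssim b$ means $a\le(2/(\mu B_{\min}))^Cb$. Note that $n\le1/B_{\min}$.

Let $f(\beta)=h(\beta)-\sum_iB_i\log\beta_i$. Since $h(\beta)\ge\mu\|\beta\|_\infty$ for $\beta\ge0$, the function $f$ has a minimizer $\beta^*>0$. Optimality gives $(B_i/\beta_i^*)_i\in\partial h(\beta^*)\subseteq[0,1]^n$. Hence $h(\beta^*)=1$ and $B_i\le\beta_i^*\le1/\mu$. Put $F_t=f(\beta^t)-f(\beta^*)\ge0$.

### Step 1: the multipliers become bounded

Let $w=\lceil4n^2\Lambda^2/\mu^2\rceil$. We have $N_I(0)=0$ and $\|\beta\|\le nh(\beta)/\mu$. So for $|I|\ge w$, regularity gives
$$\tfrac12|I|\,h\le\sum_{s\in I}h_s\le\tfrac32|I|\,h\quad\text{on }\mathbb R_+^n .$$

Let $y_t=h(\beta^t)\le t$ and $b^t=\beta^t/t$. The vectors $b^t$ are coordinatewise nonincreasing. For $2w\le t\le T+1$, take $k=\lfloor t/2\rfloor$ and $I=[k,t-1]$, so that $t/2\le|I|\le2k$. Then
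$$\frac{y_t}4\le\sum_{s\in I}h_s(b^t)\le\sum_{s\in I}h_s(b^s)\le2\sum_iB_i\log\frac{W_i^t}{W_i^k}\le2\log\Big(1+\sum_{s\in I}\langle b^k,g_s\rangle\Big)\le2\log(1+3y_k).$$
The third inequality uses $x\le2\log(1+x)$ on $[0,1]$. The fourth is Jensen's inequality.

It follows that both $y_t\le CL$ and $y_t\le y_{\lfloor t/2\rfloor}/2+C$ for $t\ge2w$. Iterating the second bound $\lceil\log_2L\rceil$ times gives $y_t\le C$ for $t_0\le t\le T+1$, where
$$t_0=2^{\lceil\log_2L\rceil+1}w\lesssim\Lambda^2L .$$
We may assume $T\ge2t_0$, since otherwise the theorem is trivial.

Thus $\beta^*$ and all $\beta^t$ with $t_0\le t\le T+1$ lie in the box $[B_{\min},C/\mu]^n$. On this box, $|f|$, $|f_t|$ and the Lipschitz constant of $f$ are $\lesssim1$. For $t_0\le t\le T$ we have $t\lesssim W_i^t$, so $r_t\lesssim1/t$ and $\|\beta^{t+1}-\beta^t\|\lesssim1/t$. Finally, strong convexity of $-\sum_iB_i\log\beta_i$ on the box gives, for $\beta$ in the box and $t\ge t_0$,
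$$\|\beta-\beta^*\|^2\lesssim f(\beta)-f(\beta^*),\qquad t\|\beta-\beta^t\|^2\lesssim D_t(\beta).\tag{6}$$

### Step 2: the noise along the trajectory

Call an interval $[k,m]\subseteq[t_0,T]$ *short* if $m<2k$. Let $X$ be the least number $X\ge1$ such that
$$F_t\le\frac{X^2}t\quad(t_0\le t\le T),\qquad\|\beta^m-\beta^k\|\le\frac{X\sqrt{m-k}}k\quad([k,m]\text{ short}).\tag{7}$$
For a short interval $I=[k,m]$, define
$$\Xi(I)=\sum_{t\in I}\big[(h_t-h)(\beta^k)-(h_t-h)(\beta^t)\big].$$
We claim that
$$|\Xi(I)|\le\Lambda X\,|I|\,\lceil\log_2|I|\rceil/k.\tag{8}$$

The proof is by dyadic splitting, as in the construction of the Young integral. For $|I|=1$ we have $\Xi(I)=0$. Otherwise split $I$ into $I_1=[k,k'-1]$ and $I_2=[k',m]$, with sizes differing by at most one. Then
$$\Xi(I)=\Xi(I_1)+\Xi(I_2)+N_{I_2}(\beta^k)-N_{I_2}(\beta^{k'}).$$
By regularity and (7), the last difference has absolute value at most $\Lambda X\sqrt{|I_1||I_2|}/k\le\Lambda X|I|/k$. Induction proves (8).

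Now apply (1) on a short interval $I=[k,m]$ with $\beta=\beta^k$. Since $f_t-f=h_t-h$,
$$D_{m+1}(\beta^k)+\sum_{t\in I}(F_t-F_k)\le\Xi(I)+\sum_{t\in I}r_t\lesssim\Lambda XL\,|I|/k.\tag{9}$$

### Step 3: a cumulative bound

Put $M=\Lambda^2L^2+\Lambda XL^2$. We claim that for $t_0\le m\le T$,
$$J_m+\sum_{t=t_0}^mF_t\lesssim M.\tag{10}$$

For $t<t_0$, use $f_t(\beta^t)\ge-\log t$, $f_t(\beta^*)\lesssim1$ and (2). These rounds contribute $\lesssim t_0L\lesssim\Lambda^2L^2$.

Partition $[t_0,m]$ into at most $CL$ short intervals. One such interval $I$, with left endpoint $k$, contributes
$$\Xi(I)+N_I(\beta^*)-N_I(\beta^k)+\sum_{t\in I}r_t$$
to the left side of (10). Here $|I|\le k$, and $\|\beta^k-\beta^*\|\lesssim X/\sqrt k$ by (6) and (7). By (8) and regularity, the contribution is $\lesssim\Lambda XL$. This proves (10).

### Step 4: bounding $X$

By (3) and (10), $\sum_{t=t_0}^TF_t\lesssim M$. For $2t_0\le m\le T$, apply Lemma 8 to $(F_t)_{m/2<t\le m}$. Its hypothesis follows from (9), with $\varepsilon\lesssim\Lambda XL/m$. We obtain
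$$F_m\lesssim M/m.\tag{11}$$
This also holds for $t_0\le m<2t_0$, because then $mF_m\lesssim t_0\lesssim M$.

Let $[k,m]$ be short, with $k<m$. Apply (9) to $[k,m-1]$, and use $F_t\ge0$, (11) and (6):
$$m\|\beta^m-\beta^k\|^2\lesssim D_m(\beta^k)\lesssim(m-k)M/k .$$
By this bound, (11) and the minimality of $X$,
$$X^2\lesssim M=\Lambda^2L^2+\Lambda XL^2 .$$
Hence $X\lesssim\Lambda L^2$ and $M\lesssim\Lambda^2L^4$.

### Step 5: the gap

By (11) and $\|\beta^{T+1}-\beta^T\|\lesssim1/T$, we have $F_{T+1}\lesssim M/T$. Regularity and (6) then give
$$\sum_{t\le T}\big[f_t(\beta^{T+1})-f_t(\beta^*)\big]=TF_{T+1}+N_{[T]}(\beta^{T+1})-N_{[T]}(\beta^*)\lesssim M+\Lambda\sqrt M\lesssim M .$$
Also $\|\beta^{T+1}\|\lesssim1$, and $J_T\lesssim M$ by (10). So (4) yields $(T+1)\Gamma_T\lesssim\Lambda^2L^4$. ∎

### Proof of Corollary 5

At time $t$, the envy and the core violation are at most $t$. With Proposition 1, both are therefore at most $1+n(t+1)\min\{\Gamma_t,1\}$. By Theorem 4 applied to each prefix, it suffices to verify regularity. Let $h$ be the average of the $h_t$ over the original $T$ items.

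*Case 1.* Consider the hyperplanes $\langle\beta,g-g'\rangle=0$ for distinct $g,g'\in K_t$ and $t\le T$. They cut $\mathbb R^n$ into at most $(Tn^2+1)^n$ open cells, which do not depend on the arrival order. On each cell, each item's function $h_t$ has a constant gradient in $[0,1]^n$.

Fix a cell, a coordinate and an interval $I$. That coordinate of $\nabla N_I$ is a centered sum of $|I|$ numbers in $[0,1]$, sampled without replacement. By Hoeffding's inequality [16], it exceeds $\Lambda\sqrt{|I|}$ in absolute value with probability at most $2e^{-2\Lambda^2}$.

The total failure probability is at most $2nT^2(Tn^2+1)^ne^{-2\Lambda^2}\le\delta$. Since $N_I$ is continuous and piecewise linear, the gradient bound gives the Lipschitz bound.

*Case 2.* The difference of two support functions of subsets of $[0,1]^n$ is 1-Lipschitz in $\ell_1$. The adversary changes at most $\min\{|I|,3d\}\le\sqrt{3d|I|}$ members of the multiset of items in any window $I$. So $\Lambda$ increases by at most $\sqrt{3d}$.

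*Case 3.* Complete blocks contribute zero to $N_I$. At most $\min\{|I|,2d\}\le\sqrt{2d|I|}$ terms remain, and each is 1-Lipschitz. ∎

## 6. The lower bound: proof of Theorem 6

Fix $q\in(0,1]$ with $\tau=qT\ge2$, and let $\varepsilon=\tau^{-1/2}$. There are two agents. Each round brings an item of type $(1,1-\varepsilon)$ with probability $q/2$, an item of type $(1-\varepsilon,1)$ with probability $q/2$, and a worthless item otherwise.

**Lemma 10.** Let $\eta\ge1$. If the expected envy is at most $\eta$ at every time in $[\sqrt\tau/q,\,T]$, then the expected Pareto gap at time $T$ is at least $c\log(\sqrt\tau/\eta)-C$.

*Proof.* We may assume $\eta\le\sqrt\tau$. We may also assume that nothing is discarded, since splitting discarded parts equally preserves envy and cannot increase the Pareto gap. Up to time $t$, let

- $N_t$ be the number of nonzero items;
- $Z_t$ be the number of items of the first type minus the number of the second type;
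- $P_t$ be the amount of the first type given to agent 2;
- $Q_t$ be the amount of the second type given to agent 1.

Both $P_t$ and $Q_t$ are nondecreasing. Swapping equal amounts of the two types shows that the Pareto gap at time $T$ is at least $\varepsilon\min\{P_T,Q_T\}$.

The amounts of nonzero items held by the two agents differ by $\Delta_t=Z_t-2P_t+2Q_t$. The envy is at least $|\Delta_t|-\varepsilon N_t$. So $\mathbb E|\Delta_t|\le\eta+\varepsilon qt$ in the stated range of times.

Fix an integer $s$ with $\eta\sqrt\tau/q\le s\le T/333$, and let $w=3\varepsilon qs\ge3\eta$. Then $\mathbb E|\Delta_t|\le w$ on $[s,2s]$. Put $m=\lceil36w^2/q\rceil$, so that $m\le333s^2/T\le s$.

An increment $Z_{t+m}-Z_t$ has second moment $qm\ge1$ and fourth moment at most $4(qm)^2$. By Hölder's inequality, its expected absolute value is at least $\sqrt{qm}/2\ge3w$. Hence on every window $[t,t+m]\subseteq[s,2s]$,
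$$2\,\mathbb E\big[(P+Q)_{t+m}-(P+Q)_t\big]\ge\mathbb E|Z_{t+m}-Z_t|-2w\ge w .$$
At least $s/(2m)\ge T/(666s)$ consecutive windows fit in $[s,2s]$. So $P+Q$ grows by at least $\sqrt\tau/444$ in expectation over $[s,2s]$.

Summing over the admissible powers of two $s$ gives
$$\mathbb E(P_T+Q_T)\ge\sqrt\tau\,\big(c\log(\sqrt\tau/\eta)-C\big).$$
On the other hand, $2\,\mathbb E|P_T-Q_T|\le\mathbb E|Z_T|+\mathbb E|\Delta_T|\le3\sqrt\tau$. The lemma follows from $2\min\{P_T,Q_T\}=P_T+Q_T-|P_T-Q_T|$. ∎

Part (a) of Theorem 6 is the case $q=1$.

For part (b), let $q=4/\rho\le2/n$ and divide the agents into $n/2$ pairs. Each item belongs to at most one pair, and to each given pair with probability $q$. It has one of the two types above for that pair, each equally likely, and is worthless to everyone else. Then $u_i=q/2$, so the distribution has parameter $\rho$.

We may assume that each nonzero item is allocated within its pair, because raising utilities can only lower $\Gamma_t$. Then $\Gamma_t$ is the average of the two-agent gaps of the pairs. Restricting to a uniformly random pair gives a randomized algorithm for the two-agent instance. Its gap $\Gamma'_t$ satisfies $\mathbb E\Gamma_t'=\mathbb E\Gamma_t$.

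Suppose that $\mathbb E\Gamma_t\le a\rho/t$ for all $t\in[\sqrt{\rho T}/2,\,T]=[\sqrt\tau/q,\,T]$. By Proposition 1, the pair's envy and Pareto gap are both at most
$$\min\{N_t,\ 1+2(1+N_t)\Gamma_t'\}.$$
Also $\mathbb E[N_t\mathbf 1\{N_t>2qt\}]\le2\operatorname{Var}(N_t)/(qt)\le2$. Since $qt\ge1$, both expectations are at most $3+6qt\cdot a\rho/t=3+24a$. Lemma 10 gives
$$3+24a\ge c\log\frac{\sqrt\tau}{3+24a}-C .$$
Since $\tau=4T/\rho$ is at least a large constant, this forces $a\ge c\log(T/\rho)$. ∎
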